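# Rouquier blocks and derived equivalences for $q$-Schur superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Rouquier blocks of the $q$-Schur superalgebra $\mathcal S(m|n,r)$ up to Morita equivalence, for all $m,n$ and all weights, in quantum characteristic $l\ge3$ over an algebraically closed field of characteristic $\ne2$. Each is a generalised Schur algebra built from the single superalgebra $\mathcal S(1|1,l)$ and an explicit dimension vector. We give a closed formula for its irreducible characters in terms of those of general linear groups. We also prove that the same algebras describe, up to derived equivalence, every block whose atypicality is at least its weight.

## 1. Introduction

The $q$-Schur superalgebras $\mathcal S(m|n,r)$ govern the polynomial representations of quantum $\mathfrak{gl}_{m|n}$. Du, Gu and Zhou [DGZ] determined when they are semisimple. At a primitive $l$th root of unity, with $m,n\geq1$, this happens only if $r<l$, or if $m=n=1$ and $l\nmid r$. In the remaining cases the simple modules have been studied in [Do2, BKu, DGW, DLZ]. The structure of the algebras themselves is harder to reach, since they are in general neither quasi-hereditary nor cellular [MZ].

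For Hecke algebras there is a structure theory in two steps. Blocks of equal weight are derived equivalent, by Chuang and Rouquier [CR]. The Rouquier blocks have an explicit model, found by Chuang and Kessar [CK] in abelian defect, conjectured in general by Turner [Tu], and established by Evseev and Kleshchev [EK2]. Kleshchev and Muth [KM2] conjectured a similar model for ordinary $q$-Schur algebras.

In this paper, we develop such a theory for $q$-Schur superalgebras. To $m,n$ and an $l$-core $\kappa$ we attach integers
$$\mathbf k=(k_0,\dots,k_l),\qquad k_0=n,\quad k_l=m.$$
Their minimum $t$ is the atypicality of $\kappa$. We then define an algebra $\mathcal T(\mathbf k,w)$, a modified $w$th divided power of a matrix algebra over a zigzag superalgebra $Z$. This $Z$ turns out to be $\mathcal S(1|1,l)$, the smallest non-semisimple case in [DGZ]. The main results are as follows.

- A Rouquier block of weight $w$ is Morita equivalent to $\mathcal T(\mathbf k,w)$, and its irreducible characters are given by a closed formula (Theorem 6.1). No bound on $w$ in terms of $m$, $n$ or the characteristic is needed.
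- For an arbitrary block, the derived category depends only on $\mathbf k$ and $w$. It is that of $\mathcal T(\mathbf k,w)$ whenever $t\ge w$, and also whenever $\mathbf k$ is sufficiently convex (Theorem 7.1).
- If $t\ge w$ and $w!$ is invertible, the block is derived equivalent to $\mathcal S(1|1,l)\wr\mathfrak S_w$ (Corollary 7.2). This is a super analogue of Broué's abelian defect theorem for symmetric groups.

We use the theorems of [CR] and [EK2] as inputs. Two further problems must be solved. First, ordinary characters do not detect the Grothendieck group of signed Young modules. We supply the missing invariant in §2, and factorise it along the abacus in §3. This decides which signed Young modules occur for given $m,n$. Second, the non-projective signed Young modules must be located under the Evseev–Kleshchev equivalence. This is done in §§4–5.

## 2. $q$-Schur superalgebras and signed Young modules

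Let $F$ be an algebraically closed field of characteristic $\neq2$, and let $q\in F^\times$. Let $l$ be the least positive integer with $1+q+\dots+q^{l-1}=0$. *Throughout, we assume that $l$ exists and $l\ge3$.* The case $q=1$, $l=\operatorname{char}F$ is included. Morita and derived equivalences refer to the underlying algebras.

Let $\mathcal H_r$ be the Hecke algebra of $\mathfrak S_r$, and write $\circ$ for the induction product. For compositions $\alpha,\beta$ with $m$ and $n$ parts, put
$$M(\alpha|\beta)=\mathrm{triv}_{\alpha_1}\circ\dots\circ\mathrm{triv}_{\alpha_m}\circ\mathrm{sgn}_{\beta_1}\circ\dots\circ\mathrm{sgn}_{\beta_n}.$$
Up to isomorphism, the order of the factors is immaterial. Following [DR], define
$$\mathcal S(m|n,r)=\operatorname{End}_{\mathcal H_r}\Big(\bigoplus_{|\alpha|+|\beta|=r}M(\alpha|\beta)\Big).$$
The modules $M(\alpha|\beta)$ are self-dual, so this algebra is isomorphic to its opposite.

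Let $\mathrm{Sym}$ be the ring of symmetric functions over $\mathbb Q$, with its usual inner product. Counting the matrix basis of [DR] (see [DGZ, Lemma 2.1]) gives
$$\dim\operatorname{Hom}(M(\alpha|\beta),M(\gamma|\eta))=\langle h_\alpha e_\beta,h_\gamma e_\eta\rangle.\tag{2.0.1}$$

The blocks $B_{\kappa,w}$ of $\mathcal H_r$ are labelled by an $l$-core $\kappa$ and a weight $w$ with $r=|\kappa|+lw$. Let $\mathcal S^{m|n}_{\kappa,w}$ be the corresponding direct factor of $\mathcal S(m|n,r)$. We call it a *block*, although it may be zero or decomposable.

Let $\mathcal Y^{m|n}$ be the category of direct summands of finite direct sums of the $M(\alpha|\beta)$. Let $\mathcal Y$ be the union of these categories over all $m,n$. Its indecomposable objects are the *signed Young modules*. A subscript $\kappa,w$ indicates the objects lying in $B_{\kappa,w}$.

The category $\mathcal Y^{m|n}_{\kappa,w}$ is equivalent to the category of finitely generated projective $\mathcal S^{m|n}_{\kappa,w}$-modules. The simple module attached to an indecomposable $Y$ has $(\alpha|\beta)$-weight space of dimension $[M(\alpha|\beta):Y]$, the multiplicity as a direct summand.

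Let $\mathcal R=\bigoplus\mathcal R_{\kappa,w}$ be the split Grothendieck ring of $\mathcal Y$, with rational coefficients.

**Lemma 2.1.** *For fixed $m,n$, the classes of the $M(\alpha|\beta)$ span the same subspace of $\mathcal R$ as the objects of $\mathcal Y^{m|n}$.*

*Proof.* We must show that the characters of the simple $\mathcal S(m|n,r)$-modules are linearly independent. We use the triangular decomposition $\mathcal S=\mathcal S^+\mathcal S^0\mathcal S^-$ of [DGZ, Theorem 4.5].

If $v$ is a nonzero vector of minimal weight $\lambda$ in a simple module $L$, then $L=\mathcal S^+v$. The universal module generated by a vector of weight $\lambda$ killed by the lowering generators has a one-dimensional $\lambda$-weight space. It therefore has a unique simple quotient. Hence distinct simple modules have distinct lowest weights, which gives linear independence. ∎

**Proposition 2.2.** *There is a ring isomorphism $\chi:\mathcal R\to\mathrm{Sym}\otimes\mathrm{Sym}$ such that*
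$$\chi(M(\alpha|\beta))=\sum_{\alpha'+l\alpha''=\alpha}h_{\alpha'}e_\beta\otimes h_{\alpha''}.\tag{2.2.1}$$
*It maps $\mathcal R_{\kappa,w}$ onto the span of the $s_\lambda\otimes s_\sigma$ for which $\lambda$ has core $\kappa$ and weight $w-|\sigma|$.*

*Proof.* In degree $r$, let $G$ be the Dipper–Donkin quantum general linear group of rank $2r$, with natural module $E$. We use the standard facts about $G$ in [Do1, §§2.1, 3.2, 4.2, 4.3], and the description of blocks in [Ma, Chapter 5].

Put $\widetilde Y=E^{\otimes r}\otimes_{\mathcal H_r}Y$. Then $M(\alpha|\beta)$ gives $\Lambda^\beta E\otimes S^\alpha E$. Define the additive invariant
$$\chi(Y)=\sum_{|\lambda|+l|\sigma|=r}\dim\operatorname{Hom}_G\big(\Delta(\lambda)\otimes\bar\Delta(\sigma)^{\rm Fr},\widetilde Y\big)\,s_\lambda\otimes s_\sigma.$$
Here $\Delta$ and $\bar\Delta$ denote quantum and classical Weyl modules, and Fr is the Frobenius twist.

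We first prove (2.2.1). We may take $\alpha$ to have $r$ parts. Let $G'$ be the subgroup on the first $r$ coordinates, with natural module $E'$. For a polynomial $G$-module $X$, let $X^\alpha$ be the sum of the weight spaces whose last $r$ coordinates equal $\alpha$. Restriction, followed by extraction of the distinguished monomial of $S^\alpha E$, gives a map
$$\operatorname{Hom}_G(X,\Lambda^\beta E\otimes S^\alpha E)\longrightarrow\operatorname{Hom}_{G'}(X^\alpha,\Lambda^\beta E').\tag{2.2.2}$$
For $\beta=(1^b)$ it is bijective, because both sides are dual to the same weight space of $X$. Since $q\neq-1$, a general $\Lambda^\beta E$ is the joint kernel of suitable Hecke operators $T_i+1$ on $E^{\otimes|\beta|}$. So (2.2.2) is always bijective, by left exactness.

For $X=\Delta(\lambda)\otimes\bar\Delta(\sigma)^{\rm Fr}$ we have
$$X^\alpha=\bigoplus_{\alpha'+l\alpha''=\alpha}\Delta(\lambda)^{\alpha'}\otimes\big(\bar\Delta(\sigma)^{\alpha''}\big)^{\rm Fr}.$$
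If $|\alpha''|<|\sigma|$, Steinberg's tensor product theorem shows that the summand has no $l$-restricted composition factor. The socle of $\Lambda^\beta E'\subseteq E'^{\otimes|\beta|}$ is $l$-restricted, so this summand contributes nothing.

If $|\alpha''|=|\sigma|$, the second factor is trivial of dimension $\langle s_\sigma,h_{\alpha''}\rangle$. The first factor contributes $\langle s_\lambda,h_{\alpha'}e_\beta\rangle$, by (2.2.2) and the good filtration of $\Lambda^\beta E\otimes S^{\alpha'}E$. This proves (2.2.1).

By Lemma 2.1, $\mathcal R$ is generated by the commuting classes $[\mathrm{triv}_a]$ and $[\mathrm{sgn}_a]$. Thus (2.2.1) shows that $\chi$ is a surjective ring homomorphism.

If $l\nmid r$, every simple $\mathcal S(1|1,r)$-module is two-dimensional, with two adjacent weights. This is shown in the proof of [DGZ, Lemma 5.1], and in [MZ] for $q=1$. Hence
$$\sum_{a=0}^r(-1)^a[\mathrm{triv}_a][\mathrm{sgn}_{r-a}]=0\qquad(l\nmid r).$$
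So $\mathcal R$ is generated by the $[\mathrm{triv}_a]$ and $[\mathrm{sgn}_{la}]$. Comparing dimensions in each degree shows that $\chi$ is injective.

Finally, the Murnaghan–Nakayama rule expresses the character of $\Delta(\lambda)\otimes\bar\Delta(\sigma)^{\rm Fr}$ through Schur functions with the same core as $\lambda$. Hence $\chi$ respects the block decompositions. ∎

The resulting count of signed Young modules agrees with [Do2, DGW].

Let $\bar\chi(Y)\in\mathrm{Sym}$ be the part of $\chi(Y)$ with $\sigma=\varnothing$. By (2.0.1) and Lemma 2.1,
$$\dim\operatorname{Hom}(Y,Y')=\langle\bar\chi(Y),\bar\chi(Y')\rangle\qquad(Y,Y'\in\mathcal Y).\tag{2.2.3}$$
Similarly, if $\bar\chi(Y)=\sum d_\lambda s_\lambda$, then $Y$ has the same composition factors as the sum of Specht modules $\bigoplus(S^\lambda)^{\oplus d_\lambda}$, because this holds for the $M(\alpha|\beta)$. Our convention is that $S^{(r)}$ is trivial.

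## 3. Factorising supercharacters along the abacus

Fix $m,n$. Represent a partition $\lambda$ by beads at the positions $\lambda_a-a+m-n$, $a\geq1$. The residue classes modulo $l$ are the runners.

For an $l$-core $\kappa$, let $g_0<\dots<g_{l-1}$ be the first unoccupied positions on the $l$ runners. The runner through $g_i$ is called *runner $i$*. Write $g_i=lc_i+\rho_i$ with $0\le\rho_i<l$, and put
$$k_j=n+c_0+\dots+c_{j-1}\quad(0\le j\le l),\qquad t=\min_jk_j.\tag{3.0.1}$$
The $c_i$ increase weakly and sum to $m-n$, so $k_0=n$ and $k_l=m$.

The number of unoccupied negative positions is $n-t$. It follows that $t$ is the largest integer $\le\min(m,n)$ with $\kappa_{m-t+1}\le n-t$. When $t\ge0$, it is the usual atypicality of the hook partition $\kappa$.

For $\lambda$ with core $\kappa$, let $(\lambda^{(0)},\dots,\lambda^{(l-1)})$ be its $l$-quotient in this numbering. Let $\varepsilon(\lambda)$ be the product of the signs $(-1)^{\text{leg length}}$ over a sequence of rim $l$-hooks leading from $\kappa$ to $\lambda$.

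Extend a functional $\phi\in\mathcal R_{\kappa,w}^*$ by zero on the other blocks, and define
$$\operatorname{sch}\phi=\sum_{\alpha,\beta}\phi(M(\alpha|\beta))\,x^\alpha(-y)^\beta,$$
where $x=(x_1,\dots,x_m)$ and $y=(y_1,\dots,y_n)$. Suppose $\phi$ is the multiplicity of an indecomposable $Y$. Then $\operatorname{sch}\phi$ is the supercharacter of the corresponding simple module if $Y\in\mathcal Y^{m|n}$, and is zero otherwise.

Let $\phi_{\lambda,\sigma}$ be the coefficient of $s_\lambda\otimes s_\sigma$ in $\chi$. In plethystic notation, (2.2.1) says that
$$\operatorname{sch}\phi_{\lambda,\sigma}=s_\lambda[x-y]\,s_\sigma(x_1^l,\dots,x_m^l).\tag{3.0.2}$$
Take alphabets $U_0,\dots,U_l$, and define $\phi\mapsto\widehat\phi$ linearly by
$$\widehat\phi_{\lambda,\sigma}=\varepsilon(\lambda)\,s_\sigma[U_l]\prod_{i=0}^{l-1}s_{\lambda^{(i)}}[U_{i+1}-U_i].\tag{3.0.3}$$
This identifies $\mathcal R_{\kappa,w}^*$ with the degree $w$ part of $\mathrm{Sym}^{\otimes(l+1)}$.

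Let $\Pi$ be the set of pairs $\pi$ of ordered decompositions
$$\{1,\dots,m\}=\bigsqcup_{i=0}^{l-1}I_i,\qquad\{1,\dots,n\}=\bigsqcup_{i=0}^{l-1}J_i,\qquad|I_i|-|J_i|=c_i.$$
It is nonempty exactly when $t\ge0$. For $\pi\in\Pi$, put $\mathbf x_i=(x_a^l)_{a\in I_i}$, $\mathbf y_i=(y_b^l)_{b\in J_i}$ and
$$U_j^\pi=\mathbf x_0\cup\dots\cup\mathbf x_{j-1}\cup\mathbf y_j\cup\dots\cup\mathbf y_{l-1}.$$
This alphabet has exactly $k_j$ elements. Finally, set
$$D(x|y)=\frac{\prod_{a<a'}(x_a-x_{a'})\prod_{b<b'}(y_b-y_{b'})}{\prod_{a,b}(x_a-y_b)},$$
$$C_\pi=\frac{\epsilon_0\operatorname{sgn}(\pi)}{D(x|y)}\prod_{i=0}^{l-1}\Big(D(\mathbf x_i|\mathbf y_i)\prod_{a\in I_i}x_a^{\rho_i}\prod_{b\in J_i}y_b^{\,l-1-\rho_i}\Big).$$
Here $\operatorname{sgn}(\pi)$ is the sign of the permutation sorting $(x,y)$ into the order $I_0,J_0,I_1,J_1,\dots$. The sign $\epsilon_0$ is independent of $\pi$ and is fixed by $\sum_\pi C_\pi=s_\kappa[x-y]$, which is the case $w=0$ of the next result.

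**Theorem 3.1.** *For every core $\kappa$ and every $\phi\in\mathcal R_{\kappa,w}^*$,*
$$\operatorname{sch}\phi=\sum_{\pi\in\Pi}C_\pi\,\widehat\phi(U_0^\pi,\dots,U_l^\pi).$$
*Moreover, $\operatorname{sch}\phi=0$ if and only if $\widehat\phi(U^\pi_0,\dots,U^\pi_l)=0$ for all $\pi\in\Pi$.*

*Proof.* Let $\psi_p$ and $\psi_p^*$ be the fermionic operators inserting and removing a bead at position $p$. Let $|0\rangle$ have beads at all negative positions. Put $\psi(x)=\sum\psi_px^p$ and $\psi^*(y)=\sum\psi^*_py^{-p-1}$. The boson–fermion correspondence [KR, Lectures 5–6] gives
$$\psi(x_1)\cdots\psi(x_m)\psi^*(y_1)\cdots\psi^*(y_n)|0\rangle=D(x|y)\sum_\lambda s_\lambda[x-y]\,|\lambda\rangle.\tag{3.1.1}$$
Here $|\lambda\rangle$ has charge $m-n$, and we expand in $|x_a|>|y_b|$. This is a form of the determinantal formula of [MV].

The operators on runner $i$ form fermions $\psi^{(i)},\psi^{*(i)}$ of the same kind, and
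$$\psi(x)=\sum_ix^{\rho_i}\psi^{(i)}(x^l),\qquad\psi^*(y)=\sum_iy^{l-1-\rho_i}\psi^{*(i)}(y^l).$$
The Fock space is the graded tensor product of the Fock spaces of the runners. Under this identification,
$$|\lambda\rangle=\epsilon_0\,\varepsilon(\lambda)\bigotimes_i|\lambda^{(i)}\rangle,$$
where the $i$th factor has charge $c_i$ and $\epsilon_0$ depends only on $\kappa$ and $m-n$. Indeed, $\psi_{p+l}\psi^*_p$ moves a bead with sign $+1$ in the tensor basis, and with the sign of the leg length in the original basis.

Now expand the left side of (3.1.1) by runners, sort the operators, and apply (3.1.1) on each runner. The coefficient of $|\lambda\rangle$ gives
$$s_\lambda[x-y]=\varepsilon(\lambda)\sum_\pi C_\pi\prod_is_{\lambda^{(i)}}[\mathbf x_i-\mathbf y_i].$$
Since $U^\pi_{i+1}-U^\pi_i=\mathbf x_i-\mathbf y_i$ and $U^\pi_l=(x_1^l,\dots,x_m^l)$, the formula follows from (3.0.2) and (3.0.3).

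The monomials in the definition of $C_\pi$ have distinct exponent vectors modulo $l$. Thus the $C_\pi$ are linearly independent over $\mathbb Q(x_a^l,y_b^l)$, which proves the last assertion. ∎

**Corollary 3.2.** *If $t<0$, then $\mathcal S^{m|n}_{\kappa,w}=0$. We have $\mathcal Y^{m|n}_{\kappa,w}=\mathcal Y_{\kappa,w}$ if and only if $t\ge w$.*

*Proof.* If $t<0$, then $\Pi$ is empty. In general, by Lemma 2.1, the two categories agree exactly when $\operatorname{sch}$ is injective on $\mathcal R^*_{\kappa,w}$. If $0\le t<w$, choose $j$ with $k_j=t$. Then $\widehat\phi=e_w[U_j]$ gives a nonzero element of the kernel.

Suppose $t\ge w$ and $\widehat\phi\ne0$. Write $\widehat\phi$ as a symmetric function in $A_i=U_i-U_{i+1}$ $(i<l)$ and $A_l=U_l$. Choose a monomial occurring in it, involving $d_i$ variables of $A_i$. Then $\sum d_i\le w\le t$.

As $\pi$ varies, the numbers $t_i=\min(|I_i|,|J_i|)$ run through all compositions of $t$. So we may choose $\pi$ with $t_0\ge d_0+d_l$ and $t_i\ge d_i$ for $0<i<l$. Identify $d_l$ members of $\mathbf x_0$ with $d_l$ members of $\mathbf y_0$. Keep $d_i$ further members of each $\mathbf y_i$, and set all other variables to zero. Each $A_i$ becomes an independent alphabet of size $d_i$, so the specialisation of $\widehat\phi$ is nonzero. ∎

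Let $\mathsf E_i,\mathsf F_i$ be the functors of $i$-restriction and $i$-induction. They preserve $\mathcal Y$. By Proposition 2.2, $\mathsf F_i$ acts on $s_\lambda\otimes s_\sigma$ by adding a node of residue $i$ to $\lambda$ in all possible ways.

**Lemma 3.3.** *If $i\not\equiv n-m\pmod l$, then $\mathsf E_i$ and $\mathsf F_i$ preserve $\mathcal Y^{m|n}$.*

*Proof.* For $\mathsf E_i$ this follows from the Mackey formula. For $\mathsf F_i$, identify $s_\lambda$ with $|\lambda\rangle$ and put
$$\Psi=D(x|y)\sum_{\alpha,\beta}\chi(M(\alpha|\beta))\,x^\alpha(-y)^\beta.$$
By (3.0.2), $\Psi$ is the tensor product of (3.1.1) with $\sum_\sigma s_\sigma(x_1^l,\dots,x_m^l)s_\sigma$.

The functor $\mathsf F_i$ acts on the first factor as $\sum_{p\equiv i+m-n}\psi_p\psi^*_{p-1}$. By the hypothesis on $i$, this operator kills $|0\rangle$. Its commutator with $\psi(x)$ extracts one congruence class of exponents and multiplies by $x^{-1}$. Its commutator with $\psi^*(y)$ does the same, with the factor $-y^{-1}$.

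Consequently, a functional killing $\Psi$ also kills $\mathsf F_i\Psi$. Apply this to the multiplicity of an indecomposable object outside $\mathcal Y^{m|n}$. ∎

## 4. Zigzag Schur algebras

Let $Z$ be the $\mathbb Z$-algebra given by the quiver
$$0\rightleftarrows1\rightleftarrows\cdots\rightleftarrows l$$
with vertex idempotents $\mathsf e_j$, arrows $\mathsf a_{ij}\in\mathsf e_iZ\mathsf e_j$, and the following relations:

- paths of length two between distinct vertices vanish;
- the cycles of length two at $0$ and at $l$ vanish;
- for $0<j<l$, the two cycles of length two at $j$ are equal.

Denote this last cycle by $\mathsf c_j$. We call the vertices $0,l$ *outer* and the others *inner*. The elements $\mathsf e_j,\mathsf a_{ij},\mathsf c_j$ form a basis of $Z$. We grade $Z$ by path length and declare the arrows odd.

For $\mathbf k\in\mathbb N^{l+1}$, put
$$A_{\mathbf k}=\bigoplus_{i,j}\operatorname{Mat}_{k_i\times k_j}(\mathsf e_iZ\mathsf e_j).$$
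It has a basis of matrix units multiplied by basis elements of $Z$. The invariant algebra $(A_{\mathbf k}^{\otimes d})^{\mathfrak S_d}$, for the signed permutation action, has a basis of signed orbit sums. These are indexed by multisets of $d$ basis elements in which no odd element repeats.

Multiply each orbit sum by the factorials of the multiplicities of its basis elements of type $\mathsf c_j$. The rescaled sums span a subalgebra, by Kleshchev and Muth [KM1, Theorem 1]. Define $\mathcal T(\mathbf k,d)$ to be its base change to $F$.

This algebra is non-negatively graded. Its degree zero part is $\bigoplus_{\sum d_j=d}\bigotimes_jS(k_j,d_j)$, where $S(k,d)$ is the classical Schur algebra. Its simple modules are therefore
$$\bar L(\boldsymbol\nu)=\bar L(\nu^{(0)})\boxtimes\dots\boxtimes\bar L(\nu^{(l)}).$$
Here $\boldsymbol\nu$ is an $(l+1)$-multipartition of $d$, the partition $\nu^{(j)}$ has at most $k_j$ parts, and $\bar L(\nu^{(j)})$ is the simple $GL_{k_j}(F)$-module of that highest weight.

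Fix a large $N$, and put $A=A_{(N,\dots,N)}$ and $\mathcal T_d=\mathcal T((N,\dots,N),d)$. If $N\ge\max k_j$, then $\mathcal T(\mathbf k,d)$ is an idempotent truncation of $\mathcal T_d$. Let $f\in\mathcal T_d$ be the $d$th tensor power of the sum of the inner vertex idempotents. Then $f\mathcal T_df$ is the Turner double used in [EK2]; see [KM1].

A *coloured composition* of $d$ is a sequence $\mathbf a=((a_1,j_1),\dots,(a_s,j_s))$ with $a_u>0$, $\sum a_u=d$ and $0\le j_u\le l$.

Let $P_j=(Z\mathsf e_j)^N$ be the column module of $A$. Let $\Gamma^aP_j\subseteq P_j^{\otimes a}$ be the span of the orbit sums, rescaled as above. Put
$$\Gamma^{\mathbf a}=F\otimes_{\mathbb Z}\big(\Gamma^{a_1}P_{j_1}\otimes\dots\otimes\Gamma^{a_s}P_{j_s}\big).$$
Comparison of bases gives $\Gamma^{\mathbf a}\cong\mathcal T_d\xi_{\mathbf a}$, where $\xi_{\mathbf a}$ is the orbit sum of $\bigotimes_u(\mathsf e_{j_u}E_{uu})^{\otimes a_u}$. These projective modules do not depend on the order of the parts, and their sum is a projective generator.

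Counting basis elements shows that, for $\mathbf b=((b_1,j'_1),(b_2,j_2'),\dots)$,
$$\dim\operatorname{Hom}(\Gamma^{\mathbf a},\Gamma^{\mathbf b})=\text{the coefficient of }\prod_u\zeta_u^{a_u}\prod_v\eta_v^{b_v}\text{ in }\prod_{u,v}\Omega_{j_u,j'_v}(\zeta_u\eta_v),\tag{4.0.1}$$
where
$$\Omega_{j,j'}(z)=\begin{cases}(1-z)^{-2}&j=j'\text{ inner},\\(1-z)^{-1}&j=j'\text{ outer},\\1+z&|j-j'|=1,\\1&\text{otherwise.}\end{cases}$$

Call $\mathbf a$ *standard* if it is a concatenation $\mathbf a'\mathbf a''$, where $\mathbf a'$ has only outer colours and $\mathbf a''$ only inner colours. In this case, form $\mathbf j$ from $\mathbf a'$ by replacing each part $(a,l)$ by $a$ parts $(1,l-1)$, and each part $(a,0)$ by $a$ parts $(1,1)$. Thus $\Gamma^{\mathbf j}$ is a tensor product of copies of $P_{l-1}$ and $P_1$.

Let $z_{\mathbf a'}$ be the following endomorphism of $\Gamma^{\mathbf j}$. It multiplies each factor on the right by its cycle $\mathsf c_j$, and then applies $\sum_{g\in\mathfrak S_{\mathbf a'}}\operatorname{sgn}(g)g$, where $\mathfrak S_{\mathbf a'}$ is the Young subgroup.

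**Lemma 4.1.**

1. *For standard $\mathbf a$, the module $f\Gamma^{\mathbf a}$ is isomorphic to the image of $z_{\mathbf a'}\otimes1$ on $f\Gamma^{\mathbf j\mathbf a''}$.*
2. *The functor $X\mapsto fX$ is faithful on projective $\mathcal T_d$-modules.*

*Proof.* Right multiplication by $\mathsf a_{l,l-1}$ and $\mathsf a_{0,1}$ gives $\mathbb Z$-split embeddings $P_l\to P_{l-1}$ and $P_0\to P_1$. For outer $j$ no rescaling occurs, so $\Gamma^aP_j$ is a $\mathbb Z$-summand of $P_j^{\otimes a}$. Taking signed tensor products and changing base, we get an embedding of $\mathcal T_d$-modules
$$\Gamma^{\mathbf a}\hookrightarrow\Gamma^{\mathbf j\mathbf a''}.$$
For outer $j$, the inner part of $P_j$ is purely odd, and it maps onto the span of the cycles. So $f\Gamma^aP_j$ maps onto the alternating tensors in that span. This proves (1).

By the same embedding, (2) follows if every nonzero submodule of $\mathcal T_df$ has nonzero image under $f$. Let $\mathcal T'$ be defined like $\mathcal T_d$ from the full zigzag algebra on the vertices $0,\dots,l$, in which the two outer cycles are retained. It is a symmetric algebra [KM1, Theorem 4], with a trace $\mathrm{tr}$. The surjection $\mathcal T'\to\mathcal T_d$ is bijective on $\mathcal T'f$.

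For $0\ne x\in\mathcal T'f$, choose $y$ with $\mathrm{tr}(yx)\ne0$. Then $\mathrm{tr}(fyx)=\mathrm{tr}(yxf)\neq0$, so $fyx\ne0$. ∎

## 5. Signed Young modules in Rouquier blocks

Let $w\ge1$. The core $\kappa$ is *$w$-Rouquier* if
$$g_{i+1}-g_i\equiv1\pmod l\quad\text{and}\quad g_{i+1}-g_i>l(w-1)\qquad(0\le i<l-1).$$
This is the usual condition, and it does not depend on $m,n$. We assume it throughout this section.

We shift the labels of residues so that $\mathsf F_i$ moves beads from runner $i-1$ to runner $i$. For inner $j$, define
$$\Theta_{a,j}=\mathsf F_j^{(a)}\cdots\mathsf F_1^{(a)}\;\mathsf F_{j+1}^{(a)}\cdots\mathsf F_{l-1}^{(a)}\;\mathsf F_0^{(a)}.$$
Let $\Theta_{a,l}(Y)$ and $\Theta_{a,0}(Y)$ be the components with core $\kappa$ of $Y\circ\mathrm{triv}_{la}$ and $Y\circ\mathrm{sgn}_{la}$, respectively. All these functors are exact and preserve $\mathcal Y$.

The Specht module $S^\kappa$ is simple and projective. For a coloured composition $\mathbf a$ of $d\le w$, put
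$$G^{\mathbf a}=\Theta_{a_s,j_s}\cdots\Theta_{a_1,j_1}S^\kappa\in\mathcal Y_{\kappa,d}.$$
The rest of the section proves the following theorem.

**Theorem 5.1.** *There is an equivalence from the category of finitely generated projective $\mathcal T_w$-modules to $\mathcal Y_{\kappa,w}$, taking $\Gamma^{\mathbf a}$ to $G^{\mathbf a}$ for every standard $\mathbf a$.*

We need two familiar facts about partitions with core $\kappa$ and weight at most $w$.

- **(R1)** Adding a node to the $i$th quotient component adds a translate of the hook $(i+1,1^{l-1-i})$, whose corner has residue $0$ [CK, Lemma 4].
- **(R2)** We have $\mu\subseteq\lambda$ if and only if $\mu^{(i)}\subseteq\lambda^{(i)}$ for all $i$.

To see (R2), note that the nodes of $\lambda/\kappa$ coming from a nonempty $\lambda^{(i)}$ occupy an interval of diagonals. This interval contains the diagonals of the first hook on runner $i$. An interval containing the first hooks of two different runners has more than $lw$ elements. So the intervals for $\lambda$ are separated by unoccupied diagonals, and the interval for $\mu^{(i)}$ can lie only in that for $\lambda^{(i)}$. Now compare the numbers of nodes on each diagonal.

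By (R1),
$$\varepsilon(\lambda)=\prod_i(-1)^{(l-1-i)|\lambda^{(i)}|}.\tag{5.1.1}$$
Take alphabets $W_0,\dots,W_l$, and put $W_{-1}=0$. Identify $s_\lambda\otimes s_\sigma$ with
$$s_{\lambda^{(0)}}[W_0]\cdots s_{\lambda^{(l-1)}}[W_{l-1}]\,s_{\sigma^{\rm t}}[W_l],$$
where $\sigma^{\rm t}$ is the transpose of $\sigma$.

**Lemma 5.2.** *For coloured compositions $\mathbf a,\mathbf b$ of $d\le w$,*
$$\chi(G^{\mathbf a})=\prod_u\ \sum_{b=0}^{a_u}h_{a_u-b}[W_{j_u-1}]\,e_b[W_{j_u}],\tag{5.2.1}$$
$$\dim\operatorname{Hom}(G^{\mathbf a},G^{\mathbf b})=\dim\operatorname{Hom}(\Gamma^{\mathbf a},\Gamma^{\mathbf b}).\tag{5.2.2}$$

*Proof.* We must show that $\Theta_{a,j}$ multiplies by $\sum_bh_{a-b}[W_{j-1}]e_b[W_j]$. For inner $j$, this is the Fock space calculation of Leclerc–Miyachi [LM] and Chuang–Tan [CT], with the quantum parameter set to $1$.

For $j=l$, we have $\chi(\mathrm{triv}_{la})=\sum_bh_{l(a-b)}\otimes h_b$. By (R1) and (R2), $\lambda/\mu$ can be a horizontal strip only if the quotients differ in the last component alone. The beads that move then pass no bead on another runner. Hence the bead sets of $\lambda$ and $\mu$ interlace exactly when those of $\lambda^{(l-1)}$ and $\mu^{(l-1)}$ do. Pieri's rule gives the required factor. The case $j=0$ follows in the same way from $\chi(\mathrm{sgn}_{la})=e_{la}\otimes1$, using vertical strips.

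For (5.2.2), set $W_l=0$ and apply (2.2.3). The Cauchy identities give exactly the generating function in (4.0.1). ∎

We now state the form of the Evseev–Kleshchev theorem that we need. Let $R_\theta$ be the KLR algebra of type $A^{(1)}_{l-1}$, with word idempotents, dots $\mathsf y_u$ of degree two, and crossings $\tau_u$. Let $\delta$ be the null root. By [BK], $B_{\kappa,d}$ is a graded quotient of a KLR algebra, compatibly with the inclusions of Hecke algebras.

Fix a homogeneous primitive idempotent $\epsilon$ of $B_{\kappa,0}$. For $\mathbf a$ with inner colours, we have
$$G^{\mathbf a}\cong B_{\kappa,d}(\epsilon\otimes\gamma^{\mathbf a}),$$
where $\gamma^{\mathbf a}\in R_{d\delta}$ is the divided power idempotent defining the functors $\Theta$. A part $(1,j)$ contributes the idempotent of the word
$$\mathbf l^j=(0,l-1,\dots,j+1,1,\dots,j).$$

**Theorem 5.3** (Evseev–Kleshchev [EK2, Theorem A and §§5, 7, 8]). *Let $d\le w$.*

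1. *The map $x\mapsto\epsilon\otimes x$ takes $R_{d\delta}$ onto $(\epsilon\otimes1_{d\delta})B_{\kappa,d}(\epsilon\otimes1_{d\delta})$.*
2. *There is a graded Morita equivalence $\mathcal F$ from $B_{\kappa,d}$ to $f\mathcal T_df$, with $\mathcal F(G^{\mathbf a})\cong f\Gamma^{\mathbf a}$, up to shift, for all $\mathbf a$ with inner colours.*
3. *There are elements $\hat c_j\in R_\delta$ and $\hat s_j\in R_{2\delta}$ with the following property. On the strands of a part $(1,j)$, right multiplication by $\hat c_j$ corresponds under (2) to multiplication by $\mathsf c_j$ on that tensor factor. On the strands of two consecutive parts $(1,j)$, right multiplication by $\hat s_j$ corresponds to the signed flip of the two factors.*

Part (3) records how the equivalence is constructed. The generators of the zigzag wreath product are represented on one or two groups of $l$ strands. The generator of each coloured permutation module is represented by a concatenation of elements, one for each part. The signs of [EK2] are converted to super conventions by [EK1, Proposition 5.30 and Corollary 5.34].

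The key step is to extend (2) to outer colours.

**Proposition 5.4.** *For every standard coloured composition $\mathbf a$ of $d\le w$, we have $\mathcal F(G^{\mathbf a})\cong f\Gamma^{\mathbf a}$.*

*Proof.* Suppose first that all colours of $\mathbf a$ are outer. By Lemma 4.1, $f\Gamma^{\mathbf a}$ is a quotient of $f\Gamma^{\mathbf j}$. It is a tensor product of exterior powers, concentrated in one degree. Let $Q$ be the corresponding graded quotient of $G^{\mathbf j}$, and let $v\in Q$ be the image of $\epsilon\otimes\gamma^{\mathbf j}$. We prove that $Q\cong G^{\mathbf a}$.

*Step 1: composition factors.* By (5.2.2), for every $\mathbf b$ with inner colours,
$$\dim\operatorname{Hom}(G^{\mathbf b},Q)=\dim\xi_{\mathbf b}\Gamma^{\mathbf a}=\dim\operatorname{Hom}(G^{\mathbf b},G^{\mathbf a}).$$
The simple $f\mathcal T_df$-modules have linearly independent weight characters. So $Q$ and $G^{\mathbf a}$ have the same composition factors.

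By (5.2.1), these are the composition factors of a sum of Specht modules $S^\lambda$ in which only $\lambda^{(0)}$ and $\lambda^{(l-1)}$ can be nonempty. The sizes of these two components are the numbers of parts of $\mathbf j$ of colours $1$ and $l-1$, respectively. Every word occurring in $Q$ is therefore the residue sequence of a standard tableau of one of these shapes.

*Step 2: the action within a group of $l$ strands.* The space $(\epsilon\otimes\gamma^{\mathbf j})Q$ lies in a single degree. Hence $\mathsf y_uv=0$ for $u>|\kappa|$.

Divide the last $ld$ strands into $d$ consecutive groups of length $l$. Consider a word of $Q$ in which each group has content $\delta$. By Step 1, (R1) and (R2), each group fills a horizontal or a vertical hook. So each group equals $\mathbf l^{l-1}$ or $\mathbf l^1$, and the number of groups of each kind is fixed.

Changing exactly one group in the word of $v$ violates this condition. Thus every crossing within a group kills $v$. For a group of colour $j$, the vector $v$ therefore spans the one-dimensional $R_\delta$-module $L_j$ with word $\mathbf l^j$.

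*Step 3: the crossing between two groups.* Take two consecutive groups coming from the same part of $\mathbf a$, with colour $j\in\{1,l-1\}$. By Theorem 5.3(3), we have $\hat s_jv=-v$ on these strands. Hence $R_{2\delta}v$ is a quotient of
$$X=(L_j\circ L_j)\big/R_{2\delta}(1+\hat s_j)v_0,$$
where $\circ$ now denotes KLR induction and $v_0$ is the canonical generator. The module $X$ does not depend on the position of the groups, so we may compute it in the case $d=2$.

Let $Q_{11}$ and $Q_2$ be the modules $Q$ for two parts of size one and for one part of size two, of the relevant outer colour. They correspond to the tensor square and the exterior square of $F^N$. Since $2\ne0$ in $F$,
$$Q_2=Q_{11}/B_{\kappa,2}(1+\hat s_j)v.$$
Write $\epsilon Q$ for $(\epsilon\otimes1_{2\delta})Q$. By Theorem 5.3(1) and Step 2, $\epsilon Q_{11}$ is a quotient of $L_j\circ L_j$, and
$$\epsilon Q_2=\epsilon Q_{11}/R_{2\delta}(1+\hat s_j)v.$$

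Step 1 computes these dimensions by counting standard skew tableaux. For $j=l-1$, the only skew shape for $Q_2$ is a row of length $2l$. For $Q_{11}$ there is one further shape, consisting of two rows of length $l$ overlapping in one column. For $j=1$ the shapes are transposed. Thus
$$\dim\epsilon Q_2=1,\qquad\dim\epsilon Q_{11}=1+\Big(\binom{2l}{l}-1\Big)=\dim L_j\circ L_j.$$
It follows that $X\cong\epsilon Q_2$ is one-dimensional. The crossing between the two groups changes the word, so it kills $v$.

*Step 4: Frobenius reciprocity.* Consider the $la$ strands belonging to one part of $\mathbf a$. All dots and crossings on them kill $v$. By the formulas of [BK], the corresponding Hecke generators and Jucys–Murphy elements act on $v$ by scalars.

The residues increase by one at each step for colour $l$, and decrease by one for colour $0$. The relation between $T_u$ and the two adjacent Jucys–Murphy elements forces $T_uv=qv$ in the first case, and $T_uv=-v$ in the second.

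So $B_{\kappa,0}v$ is the outer tensor product of $S^\kappa$ with the trivial and sign modules prescribed by $\mathbf a$. Its word places it in the block with core $\kappa$ at the end of every part. Frobenius reciprocity gives a homomorphism $G^{\mathbf a}\to Q$ whose image contains the generator $v$. By Step 1 it is an isomorphism.

*Step 5: the general case.* Let $\mathbf a=\mathbf a'\mathbf a''$ be standard. The endomorphism $z_{\mathbf a'}$ is a polynomial in cycles and in flips of equal colours. Let $\hat z$ be the same polynomial in the $\hat c_j$ and $\hat s_j$. We have shown that $G^{\mathbf a'}$ is isomorphic to the image of $\hat z$ on $G^{\mathbf j}$.

Apply the exact functors $\Theta$ belonging to $\mathbf a''$. Then $G^{\mathbf a}$ is the image of $\hat z\otimes1$ on $G^{\mathbf j\mathbf a''}$. By Theorem 5.3(3), $\mathcal F(G^{\mathbf a})$ is the image of $z_{\mathbf a'}\otimes1$ on $f\Gamma^{\mathbf j\mathbf a''}$. This is $f\Gamma^{\mathbf a}$, by Lemma 4.1(1). ∎

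*Proof of Theorem 5.1.* By Proposition 5.4, the functor $X\mapsto\mathcal F^{-1}(fX)$ takes $\Gamma^{\mathbf a}$ to $G^{\mathbf a}$ for standard $\mathbf a$. So it takes projective $\mathcal T_w$-modules into $\mathcal Y_{\kappa,w}$. It is faithful by Lemma 4.1(2), and therefore full by (5.2.2).

The indecomposable projective $\mathcal T_w$-modules are indexed by the $(l+1)$-multipartitions of $w$. By Proposition 2.2, $\mathcal Y_{\kappa,w}$ has the same number of indecomposable objects. Hence the functor is essentially surjective. ∎

## 6. Morita equivalences and irreducible characters

We now return to arbitrary $m,n$. Let $\vartheta_\nu\in\mathrm{Sym}$ be the character of the classical simple polynomial module $\bar L(\nu)$. If $|\nu|!\ne0$ in $F$, then $\vartheta_\nu=s_\nu$.

**Theorem 6.1.** *Let $\kappa$ be a $w$-Rouquier core. Define $\mathbf k$ and $t$ by (3.0.1), and assume $t\ge0$.*

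1. *The block $\mathcal S^{m|n}_{\kappa,w}$ is Morita equivalent to $\mathcal T(\mathbf k,w)$.*
2. *Its simple modules $L(\boldsymbol\nu)$ are indexed by the $(l+1)$-multipartitions of $w$ in which $\nu^{(j)}$ has at most $k_j$ parts. Their supercharacters are*
$$\operatorname{sch}L(\boldsymbol\nu)=(-1)^{\sum_j(l-j)|\nu^{(j)}|}\sum_{\pi\in\Pi}C_\pi\prod_{j=0}^l\vartheta_{\nu^{(j)}}(U_j^\pi).$$

*Proof.* Under Theorem 5.1, let $Y_{\boldsymbol\nu}$ correspond to the projective cover of $\bar L(\boldsymbol\nu)$. Let $\phi_{\boldsymbol\nu}\in\mathcal R^*_{\kappa,w}$ be its multiplicity functional. We compute $\widehat\phi_{\boldsymbol\nu}$.

Take alphabets $V_0,\dots,V_l$. A monomial of degree $w$ determines a coloured composition $\mathbf a$ up to order, by listing the nonzero exponents of the variables of $V_j$ with colour $j$. For $\phi\in\mathcal R^*_{\kappa,w}$, let $\widetilde\phi$ be the symmetric function in which this monomial has coefficient $\phi(G^{\mathbf a})$.

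By (5.2.1) and the Cauchy identities,
$$\widetilde\phi_{\lambda,\sigma}=s_\sigma(V_l)\prod_{i=0}^{l-1}hs_{\lambda^{(i)}}(V_{i+1}|V_i),$$
where $hs$ denotes the hook Schur function. Replace the variables of $V_j$ by those of $U_j$, each multiplied by $(-1)^{l-j}$. By (5.1.1), the result is $\widehat\phi_{\lambda,\sigma}$. By linearity, this substitution takes $\widetilde\phi$ to $\widehat\phi$ for every $\phi$.

Theorem 5.1 gives $\phi_{\boldsymbol\nu}(G^{\mathbf a})=\dim\xi_{\mathbf a}\bar L(\boldsymbol\nu)$. So $\widetilde\phi_{\boldsymbol\nu}=\prod_j\vartheta_{\nu^{(j)}}(V_j)$, and
$$\widehat\phi_{\boldsymbol\nu}=(-1)^{\sum_j(l-j)|\nu^{(j)}|}\prod_j\vartheta_{\nu^{(j)}}[U_j].$$

Each $U_j^\pi$ consists of $k_j$ independent variables. Thus $\widehat\phi_{\boldsymbol\nu}$ specialises to a nonzero polynomial exactly when every $\nu^{(j)}$ has at most $k_j$ parts. By Theorem 3.1, these are exactly the $\boldsymbol\nu$ with $Y_{\boldsymbol\nu}\in\mathcal Y^{m|n}$, and (2) follows.

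The same multipartitions label the simple $\mathcal T_w$-modules that survive truncation to $\mathcal T(\mathbf k,w)$. So Theorem 5.1 restricts to an equivalence between the projective $\mathcal T(\mathbf k,w)$-modules and $\mathcal Y^{m|n}_{\kappa,w}$. This proves (1). ∎

**Corollary 6.2.** *There is an isomorphism $\mathcal S(1|1,l)\cong F\otimes Z$.*

*Proof.* For $m=n=1$ and $r=l$, only the empty core has $t\geq0$. It is $1$-Rouquier, with $g_i=i$ and $\mathbf k=(1,\dots,1)$. Hence $\mathcal T(\mathbf k,1)=F\otimes Z$.

An element of $\Pi$ places both variables on one runner $i$, and then
$$C_\pi=x^iy^{l-1-i}\,\frac{x-y}{x^l-y^l}.$$
Theorem 6.1(2) gives the supercharacters $x^j(-y)^{l-j}$ for $0\le j\le l$. So the two Morita equivalent algebras are both basic, and they are isomorphic. The isomorphism matches vertices with weights, so it preserves parity. ∎

**Remarks 6.3.** (1) The $l+1$ one-dimensional modules just found agree with [DGZ, Lemma 5.1(2)].

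(2) Theorem 6.1(2) computes all signed Kostka numbers $[M(\alpha|\beta):Y]$ for $Y$ in a Rouquier block, in terms of classical irreducible characters of degree at most $w$.

(3) If $n=0$ and $m\ge r$, then $k_0=0$ and all other $k_j\ge w$. The algebra $\mathcal T(\mathbf k,w)$ is then Morita equivalent to the extended zigzag Schur algebra in the conjecture of [KM2, §7.9].

## 7. Derived equivalences

We end by passing to arbitrary cores. Write $\mathcal T(w)=\mathcal T((w,\dots,w),w)$.

**Theorem 7.1.** *Let $\kappa$ be any $l$-core, and let $w\geq1$. Define $\mathbf k$ and $t$ by (3.0.1), and assume $t\ge0$.*

1. *Up to derived equivalence, $\mathcal S^{m|n}_{\kappa,w}$ depends only on $\mathbf k$ and $w$.*
2. *If $k_{j-1}-2k_j+k_{j+1}\ge w-1$ for $0<j<l$, then $\mathcal S^{m|n}_{\kappa,w}$ is derived equivalent to $\mathcal T(\mathbf k,w)$.*
3. *The block $\mathcal S^{m|n}_{\kappa,w}$ is derived equivalent to $\mathcal T(w)$ if and only if $t\ge w$. In that case $\mathcal T(w)$ is Morita equivalent to $\mathcal T(\mathbf k,w)$.*

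*Proof.* By [CR, Theorem 6.4 and §7], each simple reflection $s_i$ of the affine Weyl group gives an equivalence of homotopy categories
$$K^b(B_{\kappa,w}\text{-mod})\simeq K^b(B_{s_i\kappa,w}\text{-mod}).$$
It is induced by a bounded complex whose terms are direct summands of products of $\mathsf E_i$ and $\mathsf F_i$. Its inverse is induced by the adjoint complex, which has the same form.

The equivalence therefore restricts to $K^b(\mathcal Y_{\kappa,w})\simeq K^b(\mathcal Y_{s_i\kappa,w})$. If $i\not\equiv n-m$, Lemma 3.3 shows that it also restricts to
$$K^b(\mathcal Y^{m|n}_{\kappa,w})\simeq K^b(\mathcal Y^{m|n}_{s_i\kappa,w}).$$
By Rickard's theorem [Ri], an equivalence between bounded homotopy categories of projective modules gives a derived equivalence.

The reflections with $i\not\equiv n-m$ interchange the positions $lh+s$ and $lh+s+1$ for all $h$, where $0\le s\le l-2$. They permute the charges $c_0,\dots,c_{l-1}$ arbitrarily among the residue classes. So they connect all cores with the same $\mathbf k$, which proves (1).

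In particular, we may replace $\kappa$ by the core with $g_i=lc_i+i$. Since $c_j-c_{j-1}=k_{j-1}-2k_j+k_{j+1}$, this core is $w$-Rouquier under the hypothesis of (2). Theorem 6.1 now proves (2).

Suppose $t\ge w$. Then $\mathcal Y^{m|n}_{\kappa,w}=\mathcal Y_{\kappa,w}$ by Corollary 3.2. The affine Weyl group is transitive on cores, so Theorem 5.1 gives a derived equivalence with $\mathcal T_w$. Truncation to $\mathcal T(w)$ or to $\mathcal T(\mathbf k,w)$ kills no simple module, so these three algebras are Morita equivalent.

If $t<w$, Corollary 3.2 shows that the block has fewer simple modules than $\mathcal T(w)$. This proves (3). ∎

**Corollary 7.2.** *Fix $F$ and $q$, and consider the blocks of all $\mathcal S(m|n,r)$ whose atypicality is at least their weight.*

1. *Two such blocks are derived equivalent if and only if their weights are equal.*
2. *If $w!\ne0$ in $F$, such a block of weight $w$ is derived equivalent to the super wreath product $\mathcal S(1|1,l)\wr\mathfrak S_w$. If its core is $w$-Rouquier, the two algebras are Morita equivalent.*

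*Proof.* Blocks of weight zero are matrix algebras. The number of $(l+1)$-multipartitions of $w$ increases strictly with $w$, so (1) follows from Theorem 7.1(3).

If $w!$ is invertible, every $\Gamma^{\mathbf a}$ is a summand of the projective module $F\otimes(\bigoplus_jP_j)^{\otimes w}$. The corresponding idempotent truncation of $\mathcal T_w$ is $(F\otimes Z)\wr\mathfrak S_w$; see [EK1, §5]. Now apply Corollary 6.2 and Theorems 6.1 and 7.1. ∎

**Remark 7.3.** Some hypothesis is needed for a block to be derived equivalent to $\mathcal T(\mathbf k,w)$. For example, $\mathcal S(1|1,2l)$ has $2l+1$ simple modules, whereas $\mathcal T((1,\dots,1),2)$ has $\binom{l+2}{2}$. Outside the ranges of Theorem 7.1(2) and (3), the proof still realises each block as the endomorphism algebra of a direct summand of a tilting complex over $\mathcal T(w)$. We do not determine that summand explicitly.
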